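\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{L\log L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Rough oscillatory kernels with definable phases]{A Calder\'on--Zygmund theorem for rough oscillatory kernels with definable phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25, 03C64}
\keywords{oscillatory singular integrals; rough kernels; weak type $(1,1)$; o-minimal structures; analytic phases}

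\begin{abstract}
Chen and Ji recently proved that oscillatory singular integrals with a polynomial phase and an angular part $\Omega\in\LL(\Sph)$ are of weak type $(1,1)$. We prove a theorem that does not depend on the form of the phase. Let $\Phi$ and a bounded amplitude $a$ be definable in an o-minimal structure. For example, they may be built from algebraic functions, $\exp$, $\log$ and restricted analytic functions. Let $k$ be a standard kernel. Then every $L^2$-bounded operator with kernel $e^{i\Phi(x,y)}a(x,y)\Omega(x-y)k(x,y)$ is of weak type $(1,1)$. No continuity, curvature or nondegeneracy is required of $\Phi$. The bound is uniform in definable families, and it has an analogue for maximal truncations. We deduce uniform weak type $(1,1)$ bounds, in every dimension and with rough kernels, for real-analytic phases, and for rational convolution phases when $\Omega$ is odd.
\end{abstract}

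\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\ge1$, and let $\Omega$ be homogeneous of degree zero on $\R^n\setminus\{0\}$. Let $k$ be a standard kernel: for some $0<\gamma\le1$,
\begin{equation}\label{eq:k}
|k(x,y)|\le\frac1{|x-y|^{n}},\qquad
|k(x,y)-k(x',y')|\le\frac{(|x-x'|+|y-y'|)^\gamma}{|x-y|^{n+\gamma}},
\end{equation}
the second inequality being required for $|x-x'|+|y-y'|\le|x-y|/2$. We consider kernels
\begin{equation}\label{eq:K}
K(x,y)=e^{i\Phi(x,y)}\,a(x,y)\,\Omega(x-y)\,k(x,y),\qquad \Phi\text{ real},\quad |a|\le1 .
\end{equation}

When $K=k$, Calder\'on--Zygmund theory turns an $L^2$ bound into a weak type $(1,1)$ bound. An oscillating or rough factor destroys the smoothness on which that theory rests, and the endpoint has been reached for one class of kernels at a time.

Fefferman \cite{F} treated strongly singular kernels, and Chanillo, Kurtz and Sampson \cite{CKS} treated kernels oscillating at infinity. Christ \cite{Ch} treated the phase $|x-y|$, which appears in the Bochner--Riesz means of critical index. Rough kernels without oscillation were handled by Christ and Rubio de Francia \cite{CR}, Hofmann \cite{Ho} and Seeger \cite{Se}. For the polynomial phases of Ricci and Stein \cite{RS}, the endpoint is due to Chanillo and Christ \cite{CC} for smooth kernels and to Chen and Ji \cite{CJ} for $\Omega\in\LL$. Sparse refinements are given in \cite{Sp}. Pan \cite{Pan1} proved uniform $L^p$ bounds for real-analytic phases. To our knowledge, uniform endpoint bounds for analytic or rational phases have been available only on the line \cite{Pan2,FW2}. Table~\ref{tab} collects these results.

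\begin{table}[ht]
\caption{Earlier weak type $(1,1)$ theorems for kernels of the form \eqref{eq:K}.}\label{tab}
\begin{tabular}{lll}
\toprule
Phase & Angular part & References\\
\midrule
$|x-y|^\beta$ & smooth & \cite{F,CKS,Ch}\\
$0$ & $\LL$ & \cite{CR,Se,DL}; maximal truncations \cite{Lai,LX}\\
polynomial & smooth & \cite{CC}\\
polynomial & $\LL$ & \cite{CJ}\\
real-analytic, $n=1$ & smooth & \cite{Pan2}\\
rational in $x-y$, $n=1$ & Hilbert kernel & \cite{FW2}\\
\bottomrule
\end{tabular}
\end{table}

Each of these proofs uses the particular form of its phase. We show that the passage from $L^2$ to weak $L^1$ needs only a finiteness property that all these phases share.

An \emph{o-minimal structure} is a class of subsets of the spaces $\R^N$, called \emph{definable}, with three properties. It contains the semialgebraic sets. It is closed under Boolean operations, products and projections. Its subsets of $\R$ are finite unions of points and intervals. A function is definable if its graph is, and a \emph{definable family} is a collection $\{F(\cdot,t)\}_{t\in\R^m}$ with $F$ definable. The reader may keep in mind the structure $\R_{\mathrm{an},\exp}$ of \cite{DMM}. It contains everything obtained from polynomials, $\exp$, $\log$ and restrictions of real-analytic functions to compact boxes by algebraic operations, composition and definition by cases.

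\begin{theorem}\label{thm:main}
Let $\Phi$ and $a$ range over two definable families in an o-minimal structure. Let $k$ satisfy \eqref{eq:k}, and let $\Omega\in\LL(\Sph)$. Suppose that $T$ is bounded on $L^p(\R^n)$ with norm $A$ for some $1<p<\infty$, and that
\[
Tf(x)=\int K(x,y)f(y)\,dy\qquad\text{for a.e. }x\notin\supp f
\]
whenever $f\in L^p$ has compact support. Then for all such $f$ and all $\lambda>0$,
\begin{equation}\label{eq:main}
\lambda\,|\{x:|Tf(x)|>\lambda\}|\le C\,(A+\|\Omega\|_{\LL})\,\|f\|_1 .
\end{equation}
The constant $C$ depends only on $n,\gamma,p$ and the two families.
\end{theorem}

The transpose of $T$ has the same form, so $T$ is then bounded on $L^q$ for every $1<q<\infty$. The phase may have jumps and poles, on the diagonal or off it. The constant is uniform over all multiples of a given phase, and over all semialgebraic phases of bounded complexity.

Neither boundedness nor definability can be omitted. The kernel $|x-y|^{-n}$ has the form \eqref{eq:K}, so some boundedness assumption is needed. The kernels $e^{iN(x)(x-y)^2}/(x-y)$ with $N$ measurable give operators that are uniformly bounded on $L^2(\R)$ \cite{SW}. By Fragkos, Krause and Lacey \cite{FKL}, they are not uniformly of weak type $(1,1)$.

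The same principle holds for the maximal operator
\[
T_*f(x)=\sup_{\eps>0}\Big|\int_{|x-y|>\eps}K(x,y)f(y)\,dy\Big| .
\]

\begin{theorem}\label{thm:max}
Let $K$ be as in Theorem~\ref{thm:main}. Suppose that, for some $1<p<\infty$, we have $\|T_*f\|_p\le A\|f\|_p$ for all compactly supported $f\in L^p$. Then \eqref{eq:main} holds with $T_*$ in place of $T$.
\end{theorem}

For analytic phases we also prove the required $L^2$ bound, which gives an unconditional result.

\begin{theorem}\label{thm:an}
Let $U\subset\R^{2n}$ be open, let $\chi\in C^1_c(U)$, and let $\mathcal V$ be a finite-dimensional space of real-valued real-analytic functions on $U$. Let $\Omega\in\LL(\Sph)$ have mean zero. Then the maximal operator with kernel
\[
e^{i\Phi(x,y)}\chi(x,y)\,\Omega(x-y)|x-y|^{-n}
\]
is bounded on $L^2$ and of weak type $(1,1)$. Both norms are at most $C\|\Omega\|_{\LL}$, with $C$ independent of $\Phi\in\mathcal V$.
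\end{theorem}

Taking for $\mathcal V$ the polynomials of a given degree and dilating, we recover both theorems of \cite{CJ}. For convolution kernels the $L^2$ bound is often elementary, as in the next two examples.

\begin{corollary}\label{cor}
Let $\Omega\in\LL(\Sph)$. In each of the following cases, convolution with
\[
e^{i\varphi(x)}\Omega(x)|x|^{-n}\one_{\{r_1<|x|<r_2\}}
\]
is of weak type $(1,1)$ with norm at most $C\|\Omega\|_{\LL}$, uniformly in $0<r_1<r_2<\infty$.
\begin{enumerate}
\item[(i)] $\Omega$ is odd and $\varphi$ is a quotient of real polynomials. Here $C$ depends only on $n$ and their degrees.
\item[(ii)] $\varphi(x)=|x|^\beta$ with $\beta\ne0$ and $r_1^\beta,r_2^\beta\ge1$, where $n\ge2$ if $\beta=1$. Here $C=C(n,\beta)$, and $\Omega$ needs no cancellation.
\end{enumerate}
\end{corollary}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Three features of the general problem are absent in the polynomial case.
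\begin{enumerate}
\item The oscillation need not increase with the scale, so there is no critical scale at which to split the operator.
\item The cancellation required of a bad function may change with the distance and direction of the point $x$.
\item The rough factor may cancel the phase, as when $\Phi=\omega(x-y)$ with $\omega$ homogeneous of degree zero and $\Omega=e^{-i\omega}$.
\end{enumerate}
As usual, we seek a gain $2^{-\delta s}$ for the interaction between a bad cube of side $\ell$ and the annulus of radius $2^s\ell$.

\smallskip
\noindent\textbf{1. Finitely many frequencies.} We attach to $\Phi$ a vector field $\xi(x,y)$ that does not change when $\omega(x-y)$ is added to $\Phi$. Where the phase oscillates weakly, $\xi(x,y)$ is close to one of boundedly many vectors $\xi_j(y)$, simultaneously at all scales. The bad functions are made to cancel against all of them. Calder\'on--Zygmund decompositions with several constant frequencies were introduced in \cite{NOT}.

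\smallskip
\noindent\textbf{2. Thin exceptional sets.} Where the phase oscillates strongly, a $TT^*$ argument in the manner of \cite{F,CC,Ch} applies outside a neighborhood of a definable set with empty interior. The bad cubes meeting these neighborhoods have small total measure, even after summation over the scales. For another use of o-minimality in oscillatory integrals, see \cite{BGZZ}.

\smallskip
\noindent\textbf{3. Decomposition of the rough factor.} An energy argument of Frieze--Kannan type \cite{FK} writes $\Omega$ as a short sum of definable oscillating functions plus a remainder that correlates with none of them. The first part is absorbed into the phase. For the remainder we use the two-center coordinates of \cite{CR,CJ} and iterated averages along lines, an idea related to Tao's iterated $TT^*$ method \cite{Tao}.

\subsection{Organization and notation}

Section~\ref{sec:pre} contains the facts about definable sets. Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to a decay estimate, Theorem~\ref{thm:key}, which is proved in Sections~\ref{sec:two} and~\ref{sec:key}. Section~\ref{sec:max} proves Theorem~\ref{thm:max}, and Section~\ref{sec:app} proves Theorem~\ref{thm:an} and Corollary~\ref{cor}.

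We write $X\ls Y$ for $X\le CY$, with $C$ depending on the data listed in Theorem~\ref{thm:main}. The letter $c$ denotes positive exponents depending only on $n$ and $\gamma$. The sphere carries its probability measure $\sigma$, and $\|\Omega\|_{\LL}$ is the Luxemburg norm for the function $t\log(e+t)$. A cube $Q$ has center $c_Q$ and side $\ell(Q)$. We put
\[
[E]_t=\{w:\dist(w,E)<t\},\qquad W^y=\{x:(x,y)\in W\},\qquad H_\Psi=(\partial_{x_\alpha}\partial_{y_\beta}\Psi)_{\alpha,\beta}.
\]

\section{Preliminaries}\label{sec:pre}

Fix the structure and the families containing $\Phi$ and $a$. We call a set or function \emph{tame} if it belongs to a definable family determined by these two families and $n$ alone. Scales, thresholds and base points are parameters of such families, so they do not affect the constants. Only finitely many families will occur. A tame set with empty interior is \emph{thin}.

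We use four facts. The first three are standard \cite{vdD,DM}. The fourth is the quasi-convex decomposition with parameters of Kurdyka and Parusi\'nski \cite{KP}.
\begin{enumerate}
\item[(O1)] Sets and functions defined from tame ones by first-order formulas are tame. This covers boundaries, neighborhoods, level sets and derivatives, the latter being set to zero where they do not exist. If a first-order condition has a solution for every value of a parameter, then a solution can be chosen as a definable function of that parameter.
\item[(O2)] A tame subset of a line has at most $C$ components. A tame function on a line is $C^1$ and monotone on each interval left after removing at most $C$ points.
\item[(O3)] Boundaries of tame sets are thin, and thin sets have measure zero. A tame function is $C^3$ outside a closed thin set.
\item[(O4)] A tame set is a union of at most $C$ sets, in each of which any two points $w,w'$ are joined by a curve of length at most $C|w-w'|$.
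\end{enumerate}

The first estimate below is a simple case of the volume bounds in \cite{YC}.

\begin{lemma}\label{lem:basic}
Let $B\subset\R^N$ be a ball of radius $r$. Let $E$ be a tame set, $F$ a tame vector-valued function and $\psi$ a tame real function. For $t,M,M'>0$,
\begin{align}
|[E]_t\cap B|&\le|E\cap2B|+Ctr^{N-1},\label{eq:nbhd}\\
|\{w\in B:|F|\le M,\ |\nabla F|\ge M'\}|&\ls (M/M')\,r^{N-1},\label{eq:sub}\\
\Big|\int_{E\cap B}e^{i\psi}\Big|&\le|\{w\in E\cap B:|\nabla\psi|\le M\}|+CM^{-1}r^{N-1}.\label{eq:vdc}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:nbhd} we may assume $t\le r$. Put $E_0=E\cap2B$ and $E_j=E_{j-1}+[-t,t]e_j$, where $e_j$ is the $j$th coordinate vector. A line parallel to $e_j$ meets $E_{j-1}$ in at most $C$ intervals, so $|E_j|\le|E_{j-1}|+Ctr^{N-1}$. Moreover $[E]_t\cap B\subset E_N$.

By piecewise monotonicity, each component $F_\alpha$ satisfies $\int_{\{|F_\alpha|\le M\}}|\partial_jF_\alpha|\ls M$ on each line parallel to $e_j$. Fubini's theorem and Chebyshev's inequality give \eqref{eq:sub}.

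Finally, split $E\cap B\cap\{|\nabla\psi|>M\}$ into $N$ tame sets, with $|\partial_j\psi|>M/\sqrt N$ on the $j$th. On a line parallel to $e_j$, that set consists of at most $C$ points and intervals on which $\partial_j\psi$ is continuous and monotone. Van der Corput's lemma gives \eqref{eq:vdc}.
\end{proof}

\begin{lemma}\label{lem:sect}
Let $W$ be a tame subset of $\{(x,y):|x-y|\le2R\}$. Suppose that $|W\cap(\R^n\times B)|\le\eps R^{2n}$ for every ball $B$ of radius $R$, and put $t=\eps^{1/(2n)}$. Then there is a thin set $Z\subset\R^n$ such that
\[
|W^y|\ls tR^n\qquad\text{for all }y\notin[Z]_{CtR}.
\]
\end{lemma}

\begin{proof}
We may assume that $R=1$ and that $t$ is small. Let $Y$ be the tame set of those $y$ for which $W^y$ contains an open ball of radius $t$. If $y\notin Y$, then $W^y\subset[\partial W^y]_t$, and \eqref{eq:nbhd} gives $|W^y|\ls t$.

If $Y$ contained a ball $B_0$ of radius $C_0t$, then $|W\cap(\R^n\times B_0)|\gtrsim C_0^nt^{2n}$. This is impossible for a large constant $C_0$. Hence $Y\subset[\partial Y]_{C_0t}$, and we take $Z=\partial Y$.
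\end{proof}

\begin{lemma}\label{lem:weight}
Let $|u|\le1$, and let $u$ vanish outside a set $D\subset\R^n$ of diameter at most $2R$. Suppose that $|\int_Ju|\le\eps R^n$ for every cube $J$. If $|w|\ls1$ and $|w(x)-w(x')|\ls(|x-x'|/R)^\gamma$ on $D$, then $|\int uw|\ls\eps^{\gamma/(n+\gamma)}R^n$.
\end{lemma}

\begin{proof}
We may assume $\eps<1$. Freezing $w$ on the cubes of a grid of side $tR$, where $t<1$, gives the bound $C(t^\gamma+\eps t^{-n})R^n$. Take $t=\eps^{1/(n+\gamma)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Finitely many frequencies}

Where a phase $\Psi$ is $C^3$, define
\begin{equation}\label{eq:xi}
\xi_\Psi(x,y)=\nabla_x\big[(x-y)\cdot\nabla_y\Psi(x,y)\big]=\nabla_y\Psi(x,y)+H_\Psi(x,y)(x-y).
\end{equation}
Suppose that $\Psi=\Phi+\omega(x-y)$, with $\omega$ homogeneous of degree zero. By Euler's identity,
\begin{equation}\label{eq:inv}
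\xi_\Psi=\xi_\Phi\quad\text{at all points $x\ne y$ near which $\Phi$ and $\Psi$ are both $C^3$.}
\end{equation}

\begin{lemma}\label{lem:freq}
There is an integer $N\ls1$ and, for each $\ell>0$, there are tame vector fields $\xi^\ell_1,\dots,\xi^\ell_N$ on $\R^n$ with the following property. If $x\ne y$, if $\Phi$ is $C^3$ near $(x,y)$, and if
\[
|\nabla_x\xi_\Phi(x,y)|<\ell^{-1/2}|x-y|^{-3/2},
\]
then
\[
\min_j|\xi_\Phi(x,y)-\xi_j^\ell(y)|\le C(\ell|x-y|)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Fix $\ell$ and $y$. The points $x$ satisfying the hypotheses form an open tame set $X$. The map
\[
x\mapsto w=\ell^{-1/2}|x-y|^{-3/2}(x-y)
\]
is a semialgebraic diffeomorphism of $\R^n\setminus\{y\}$ onto $\R^n\setminus\{0\}$, and $|w|=(\ell|x-y|)^{-1/2}$. The singular values of its derivative are comparable to $\ell^{-1/2}|x-y|^{-3/2}$. As a function of $w$, the field $\xi_\Phi$ therefore has gradient $O(1)$ on the image of $X$.

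By (O4), this image is a union of at most $N$ sets on each of which $\xi_\Phi$ is $C$-Lipschitz. In the closure of the $j$th set, take a point $w_j$ nearest to the origin. Let $\xi_j$ be the value at $w_j$ of the Lipschitz extension. On the $j$th set,
\[
|\xi_\Phi-\xi_j|\ls|w-w_j|\le2|w|.
\]
The constants do not depend on $(y,\ell)$, and the conclusion is a first-order condition on $(\xi_1,\dots,\xi_N)$. By (O1), these vectors can be chosen definably in $y$, $\ell$ and the parameters of $\Phi$.
\end{proof}

\subsection{The Calder\'on--Zygmund decomposition}

By homogeneity, assume $A+\|\Omega\|_{\LL}=1$ and $\lambda=1$. Let $Q$ run over the maximal dyadic cubes on which the mean of $|f|$ exceeds $1$, and put $f_Q=f\one_Q$. These cubes are disjoint, $\|f_Q\|_1\ls|Q|$, and $\sum|Q|\le\|f\|_1$. Outside their union, $|f|\le1$ almost everywhere. Define
\[
A_j^\ell h(y')=\frac1{|B(0,\ell)|}\int_{|y-y'|<\ell}\exp\Big(-i\int_{[y,y']}\xi_j^\ell(w)\cdot dw\Big)h(y)\,dy .
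\]
The line integral runs from $y$ to $y'$, and is replaced by zero if it does not converge absolutely. With $\ell=\ell(Q)$, put
\begin{equation}\label{eq:b}
b_Q=(I-A_N^\ell)\cdots(I-A_1^\ell)f_Q,\qquad g_Q=f_Q-b_Q .
\end{equation}

Let $Q^*$ be the closed $N\ell(Q)$-neighborhood of $Q$. Each $A_j^\ell$ is a contraction on $L^1$, and maps $L^1$ to $L^\infty$ with norm $O(\ell^{-n})$. Hence
\[
\supp b_Q\subset Q^*,\qquad \|b_Q\|_1\ls|Q|,\qquad |g_Q|\ls\one_{Q^*}.
\]
For $h\ge0$ we have $\int_{Q^*}h\ls\int_QMh$, where $M$ is the Hardy--Littlewood maximal operator. By duality, $\|\sum\one_{Q^*}\|_p^p\ls\sum|Q|$ for any subfamily of the cubes. Thus $b=\sum b_Q$ converges in $L^p$, and $g=f-b$ satisfies $\|g\|_p^p\ls\|f\|_1$. It follows that
\[
|\{|Tg|>1/2\}|\ls\|f\|_1 .
\]
It remains to estimate $T\sum_{Q\in\mathcal Q}b_Q$, uniformly over finite subfamilies $\mathcal Q$. Fix such a subfamily, and put $S=\sum_{Q\in\mathcal Q}|Q|$.

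\subsection{The decay estimate and completion of the proof}

Let $s_0$ be a large constant. For an integer $s\ge s_0$, put $R_Q=2^s\ell(Q)$ and
\[
T^\Omega_{Q,s}b_Q(x)=\int_{R_Q/2<|x-y|\le R_Q}K(x,y)b_Q(y)\,dy .
\]
We call a family $(F_Q)_{Q\in\mathcal Q}$ \emph{$\eps$-small} if $F_Q=G_Q+E_Q$, where $G_Q$ is supported in $B(c_Q,2R_Q)$ and
\begin{equation}\label{eq:small}
\sum_Q\|E_Q\|_1\le\eps S,\qquad
\Big\|\sum_Q\theta_QG_Q\Big\|_2\le\eps S^{1/2}\quad\text{whenever all }|\theta_Q|\le1 .
\end{equation}
This notion satisfies the triangle inequality. If $\nu$ is an integrable function on the sphere, then $(T^\nu_{Q,s}b_Q)$ is $C\|\nu\|_1$-small, with $G_Q=0$.

\begin{theorem}\label{thm:key}
There is $\delta=\delta(n,\gamma)>0$ such that $(T^\Omega_{Q,s}b_Q)$ is $C2^{-\delta s}\|\Omega\|_\infty$-small for every bounded $\Omega$ and every $s\ge s_0$.
\end{theorem}

Assume this for now, and return to $\|\Omega\|_{\LL}\le1$. Put $\nu_s=\Omega\one_{\{|\Omega|>2^{\delta s/2}\}}$, so that $\sum_s\|\nu_s\|_1\ls1$. Applying Theorem~\ref{thm:key} to $\Omega-\nu_s$, we can write $T^\Omega_{Q,s}b_Q=G_{Q,s}+E_{Q,s}$ with
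\begin{equation}\label{eq:final}
\sum_{s\ge s_0}\sum_Q\|E_{Q,s}\|_1\ls S,\qquad
\Big\|\sum_Q\theta_QG_{Q,s}\Big\|_2\ls2^{-\delta s/2}S^{1/2}\quad(|\theta_Q|\le1).
\end{equation}
The set $X=\bigcup_QC2^{s_0}Q$ has measure $O(S)$. Almost everywhere outside $X$,
\[
T\sum_Qb_Q=\sum_{s\ge s_0}\sum_Q(G_{Q,s}+E_{Q,s}).
\]
Chebyshev's inequality in $L^2$ and in $L^1$ now gives $|\{|T\sum_Qb_Q|>1/4\}|\ls S\le\|f\|_1$. This proves Theorem~\ref{thm:main}.

\section{Two-center estimates}\label{sec:two}

Let $\Psi$ be a tame phase, and let $E_R\subset\R^{2n}$ be tame for each $R>0$. Let $F$ be homogeneous of degree zero with $|F|\le1$. Put
\[
L_R(x,y)=e^{i\Psi(x,y)}\one_{E_R}(x,y)F(x-y)k(x,y)\one_{\{R/2<|x-y|\le R\}} .
\]
For $R\le R_0$, consider the correlation
\[
\Gamma(y,z)=\int L_R(x,y)\overline{L_{R_0}(x,z)}\,dx .
\]
We always have $|\Gamma|\ls R_0^{-n}$. On the support of the integrand, the weight $R^nR_0^nk(x,y)\overline{k(x,z)}$ satisfies the hypotheses of Lemma~\ref{lem:weight}. To prove $|\Gamma|\ls\eps^cR_0^{-n}$, it therefore suffices to bound
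\begin{equation}\label{eq:I}
\int_DF(x-y)\overline{F(x-z)}\,e^{i[\Psi(x,y)-\Psi(x,z)]}\,dx
\end{equation}
by $C\eps R^n$. Here $D$ is the intersection of an arbitrary cube with the set where all the indicator functions equal $1$. It is a tame subset of $\{|x-y|\le R\}$.

\subsection{Large mixed derivatives}

\begin{lemma}\label{lem:osc}
Let $F=1$ and $\Lambda\ge1$. Suppose that, for each $R$, the phase $\Psi$ is $C^3$ near $E_R$ and $|H_\Psi|>\Lambda R^{-2}$ on $E_R$. Then for every $z$ and $R$ there is a thin set $Z$ such that
\[
|\Gamma(y,z)|\ls\Lambda^{-c}R_0^{-n}\qquad\text{for all }R_0\ge R\text{ and }y\notin[Z]_{C\Lambda^{-c}R}.
\]
\end{lemma}

\begin{proof}
Let
\[
W=\{(x,y)\in E_R:|x-y|\le R,\ |\nabla_x\Psi(x,y)-\nabla_x\Psi(x,z)|\le\Lambda^{1/2}R^{-1}\}.
\]
For fixed $x$, apply \eqref{eq:sub} to the function $y\mapsto\nabla_x\Psi(x,y)-\nabla_x\Psi(x,z)$. It shows that $\{y:(x,y)\in W\}$ has measure $O(\Lambda^{-1/2}R^n)$. Thus Lemma~\ref{lem:sect} applies with $\eps=C\Lambda^{-1/2}$ and supplies $Z$.

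For $y$ outside the resulting neighborhood of $Z$, we have $|W^y|\ls\Lambda^{-c}R^n$. By \eqref{eq:vdc}, the integral \eqref{eq:I} is then at most $|W^y|+C\Lambda^{-1/2}R^n$.
\end{proof}

\subsection{Rough factors that correlate with no tame phase}

\begin{lemma}\label{lem:unif}
Let $n\ge2$ and $\Psi=\Phi$. There is a tame family $\mathcal C$ of functions $\one_De^{i\omega}$ on $\Sph$, determined by the families of $\Phi$ and $E_R$, with the following property. Let $0<\eps<1$, and suppose that $|\langle F,u\rangle|\le\eps$ for all $u\in\mathcal C$. Put
\[
t=\eps^{1/n},\qquad\eta=t^{1/(2n+1)},\qquad\tau=\eta^{1/(n+3)} .
\]
Then there is a set $\Sigma\subset\Sph$ with $\sigma([\Sigma]_t)\ls\eta$ such that
\[
|\Gamma(y,z)|\ls\tau^cR_0^{-n}\qquad\text{whenever }|y-z|\ge\tau R\text{ and }\frac{z-y}{|z-y|}\notin\Sigma .
\]
\end{lemma}

\begin{proof}
\emph{1. Reduction to averages along parallel lines.} Translate and dilate so that $y=0$, $R=1$ and $z=de$, with $|e|=1$ and $d\ge\tau$. Write $x=pe+q\vartheta$, where $q>0$ and $\vartheta$ is a unit vector in $e^\perp$. The region $q<\tau$ contributes $O(\tau)$ to \eqref{eq:I}. On the remaining region use the coordinates
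\[
u=\frac pq,\qquad v=\frac{p-d}{Lq},\qquad\text{where } L=\max(1,d).
\]
Then $|u|\le1/\tau$ and $|v|\le2/\tau$, and
\[
F(x)=F(ue+\vartheta),\qquad F(x-z)=F(Lve+\vartheta),\qquad dx=\frac Ld\,q^{n+1}\,du\,dv\,d\vartheta .
\]
The factor $F(x-z)$ does not depend on $u$. The density is tame and at most $1/\tau$, so we may write it as an integral of the indicator functions of its superlevel sets. It follows that \eqref{eq:I} is at most a constant times
\begin{equation}\label{eq:mer}
\tau+\tau^{-2}\sup_{G_0}\int\Big|\int_{|u|\le1/\tau}F(ue+\vartheta)G_0(u,\vartheta)\,du\Big|\,d\vartheta .
\end{equation}
Here $G_0$ ranges over a tame family of functions of the form $\one_De^{i\psi}$.

Define $G(\kappa(ue+\vartheta))=G_0(u,\vartheta)$ for $\tau/4<\kappa<\tau/2$ and $|u|\le1/\tau$, and put $G=0$ elsewhere. As all parameters vary, these functions form a tame family $\mathcal C_1$ of functions $\one_De^{i\psi}$, with $D$ contained in the unit ball $B$. Set
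\[
m(e)=\sup_{G\in\mathcal C_1}\int_{e^\perp}\Big|\int_\R(FG)(w+re)\,dr\Big|\,dw,\qquad \Sigma=\{e:m(e)>\eta\}.
\]
By the homogeneity of $F$, the supremum in \eqref{eq:mer} is $O(\tau^{-n}m(e))$. If $e\notin\Sigma$, then \eqref{eq:I} is therefore $O(\tau+\tau^{-n-2}\eta)=O(\tau)$, as required.

\smallskip
\emph{2. The size of $\Sigma$.} We may assume that $\eta$ is small and that $\Sigma\neq\varnothing$. Let $\mathcal A$ be a maximal $t$-separated subset of $\Sigma$. For $e\in\mathcal A$, choose $G_e\in\mathcal C_1$ for which the integral in the definition of $m(e)$ exceeds $\eta$. On $L^2(B)$ define
\[
P_eh(x)=\tfrac12\,\overline{G_e(x)}\int_\R(G_eh)(x+re)\,dr .
\]
This is a positive semidefinite contraction. By Cauchy--Schwarz, $\langle P_eF,F\rangle\gtrsim\eta^2$. Let $P$ be the mean of the $P_e$ over $e\in\mathcal A$. The spectral theorem and Jensen's inequality give
\begin{equation}\label{eq:Pn}
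\langle P^nF,F\rangle\gtrsim\eta^{2n}.
\end{equation}

Expand $P^n$ as a mean over tuples $(e_1,\dots,e_n)\in\mathcal A^n$. Suppose first that each $e_j$ has distance at least $t$ from the span of its predecessors. Then $\Delta=|\det(e_1,\dots,e_n)|\ge t^{n-1}$. Each point $x'$ is reached from $x$ by exactly one broken line with successive directions $e_1,\dots,e_n$, and its vertices are affine functions of $x'$. Hence
\[
P_{e_1}\cdots P_{e_n}F(x)=2^{-n}\Delta^{-1}\int_BF(x')\,\one_{D_x}(x')e^{i\psi_x(x')}\,dx',
\]
with $D_x$ and $\psi_x$ in a tame family.

We define $\mathcal C$ to consist of the functions $\theta\mapsto\one_{D_x}(r\theta)e^{-i\psi_x(r\theta)}$, $0<r<1$, as all parameters vary. It does not depend on $F$ or $\eps$. In polar coordinates, the hypothesis on $F$ gives
\[
\|P_{e_1}\cdots P_{e_n}F\|_\infty\ls\eps t^{1-n}=\eta^{2n+1}.
\]

A $t$-separated subset of the sphere has $O(t^{2-n})$ points within distance $t$ of a hyperplane. The remaining tuples therefore make up a proportion $O(t^{2-n}/\#\mathcal A)$, and each contributes $O(1)$. By \eqref{eq:Pn},
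\[
\eta^{2n}\ls\eta^{2n+1}+t^{2-n}/\#\mathcal A .
\]
Thus $\#\mathcal A\ls\eta^{-2n}t^{2-n}=\eta t^{1-n}$. Since $[\Sigma]_t\subset[\mathcal A]_{2t}$, we obtain $\sigma([\Sigma]_t)\ls\eta$.
\end{proof}

\subsection{Decomposition of the rough factor}

\begin{lemma}\label{lem:reg}
Let $\mathcal C$ be a family of functions on $\Sph$ bounded by $1$. Let $|\Omega|\le1$, $0<\eps<1$ and $M\ge1$. Then
\[
\Omega=\sum_\nu\alpha_\nu u_\nu+\Omega'+\Omega'',
\]
where the sum is finite, $u_\nu\in\mathcal C$, and
\[
\sum_\nu|\alpha_\nu|\le\eps^{-1},\qquad|\Omega'|\le M,\qquad\sup_{u\in\mathcal C}|\langle\Omega',u\rangle|\le\eps,\qquad\|\Omega''\|_1\le M^{-1}.
\]
\end{lemma}

\begin{proof}
For $w\in\mathbb C$, put $h(w)=|w|^2/2$ if $|w|\le M$, and $h(w)=M|w|-M^2/2$ otherwise. The gradient $\Theta$ of $h$ is the nearest-point projection onto the disc $|w|\le M$, which is $1$-Lipschitz. Hence
\[
h(w-v)\le h(w)-\operatorname{Re}(\Theta(w)\bar v)+|v|^2/2 .
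\]
Start with $w=\Omega$, for which $\int h(w)\,d\sigma\le1/2$. If $|\langle\Theta(w),u\rangle|>\eps$ for some $u\in\mathcal C$, replace $w$ by $w-\alpha u$, where $|\alpha|=\eps$. A suitable argument of $\alpha$ makes $\int h(w)\,d\sigma$ decrease by at least $\eps^2/2$. The process stops after at most $\eps^{-2}$ steps.

For the final $w$, put $\Omega'=\Theta(w)$ and $\Omega''=w-\Theta(w)$. Then $|\Omega''|=(|w|-M)_+\le h(w)/M$.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}

Fix $s\ge s_0$. Up to an error $O(2^{-s})$, the amplitude $a$ is a finite linear combination of the indicator functions of superlevel sets of $\pm\operatorname{Re}a$ and $\pm\operatorname{Im}a$. The moduli of the coefficients sum to at most $4$. The error gives a $C2^{-s}\|\Omega\|_\infty$-small family. We may therefore assume that $a=\one_E$ with $E$ tame, and that $|\Omega|\le1$.

\subsection{Correlation sums over the bad cubes}

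\begin{lemma}\label{lem:TT}
For $Q\in\mathcal Q$, let $L_Q$ be a kernel with $|L_Q(x,y)|\ls R_Q^{-n}\one_{\{|x-y|\le R_Q\}}$. Suppose that, for every $Q$ and $z\in Q^*$, the cubes $Q'$ satisfying $\ell(Q')\le\ell(Q)$ and
\[
\sup_{y\in Q'^*}\Big|\int L_{Q'}(x,y)\overline{L_Q(x,z)}\,dx\Big|>\eps R_Q^{-n}
\]
have total measure at most $\eps R_Q^n$. Then $(L_Qb_Q)$ is $C\eps^{1/2}$-small.
\end{lemma}

\begin{proof}
Fix $Q$ and $z\in Q^*$, and let $\ell(Q')\le\ell(Q)$. The correlation is always $O(R_Q^{-n})$, and it vanishes on $Q'^*$ unless $Q'\subset B(z,3R_Q)$. The cubes are disjoint and $\|b_{Q'}\|_1\ls|Q'|$. Hence
\[
\sum_{\ell(Q')\le\ell(Q)}\int\Big|\int L_{Q'}(x,y)\overline{L_Q(x,z)}\,dx\Big|\,|b_{Q'}(y)|\,dy\ls\eps .
\]
Integrating against $|b_Q(z)|$ and summing over $Q$, we obtain $\|\sum\theta_QL_Qb_Q\|_2^2\ls\eps S$.
\end{proof}

The exceptional cubes will usually be counted as follows. Suppose that at most $m$ thin sets are attached to each side length, and let $t\ge2^{-s}$. Let $\mathcal Z$ consist of the cubes $Q'$ for which $Q'^*$ meets $[Z]_{tR_{Q'}}$ for some set $Z$ attached to $\ell(Q')$. By disjointness and \eqref{eq:nbhd},
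\begin{equation}\label{eq:count}
\sum_{\substack{Q'\in\mathcal Z,\ R_{Q'}\le R_0\\ Q'\subset B(z,3R_0)}}|Q'|\ls\sum_{R\le R_0\text{ dyadic}}m\,tR\,R_0^{n-1}\ls mtR_0^n .
\end{equation}

\subsection{Tame angular parts}

Let $\mathcal C$ be the family given by Lemma~\ref{lem:unif} for the sets $E_R=E$. If $n=1$, let $\mathcal C$ consist of the indicator functions of the two points of the sphere.

\begin{lemma}\label{lem:tame}
If $\Omega\in\mathcal C$, then $(T_{Q,s}^\Omega b_Q)$ is $C2^{-cs}$-small.
\end{lemma}

\begin{proof}
Write $\Omega=\one_De^{i\omega}$. Absorb $\one_D$ into $\one_E$, and put $\Psi=\Phi+\omega(x-y)$. Removing a null set from $E$, we may assume that $\Phi$ and $\Psi$ are $C^3$ near $E$. Let $\Lambda=2^{s/8}$, and split $E$ at scale $R$ according to whether $|H_\Psi|>\Lambda R^{-2}$.

\smallskip
\emph{1. The oscillatory part.} For the part where $|H_\Psi|>\Lambda R^{-2}$, fix $Q$ and $z\in Q^*$. Lemma~\ref{lem:osc} attaches a thin set to each smaller or equal side length. By \eqref{eq:count}, the hypothesis of Lemma~\ref{lem:TT} holds with $\eps=C2^{-cs}$. This part is therefore $C2^{-cs}$-small.

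\smallskip
\emph{2. The frequencies of the remaining part.} Fix a side length $\ell$, and dilate so that $\ell=1$. Then $R=2^s$ and $\Lambda=R^{1/8}$, and we write $\xi_j$ and $A_j$ for $\xi_j^1$ and $A_j^1$. The remaining kernel is $L=e^{i\Psi}k\one_{E'}$, where
\[
E'=\{(x,y)\in E:R/2<|x-y|\le R,\ |H_\Psi|\le\Lambda R^{-2}\}.
\]
Let $E_0$ be the subset of $E'$ on which $|\nabla H_\Psi|>\Lambda^2R^{-3}$. By \eqref{eq:sub}, it has measure $O(\Lambda^{-1}R^{2n})$ in each ball of radius $CR$. On $E'\setminus E_0$, formulas \eqref{eq:xi} and \eqref{eq:inv} give
\[
|\xi_\Phi-\nabla_y\Psi|\ls\Lambda R^{-1},\qquad|\nabla_x\xi_\Phi|\ls\Lambda^2R^{-2}=R^{-7/4}.
\]
Since $s_0$ is large, Lemma~\ref{lem:freq} applies. It shows that $E'\setminus E_0$ is covered by the tame sets
\[
E_j=\{(x,y)\in E':|\nabla_y\Psi(x,y)-\xi_j(y)|\le CR^{-1/2}\},\qquad1\le j\le N .
\]

\smallskip
\emph{3. The exceptional cubes.} Let $C_1$ be a constant larger than the diameter of $Q^*$ for unit cubes $Q$, and put
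\[
W=\big[E_0\cup\partial E'\cup\partial E_1\cup\dots\cup\partial E_N\big]_{C_1}.
\]
By \eqref{eq:nbhd}, Lemma~\ref{lem:sect} applies to $W$ with $\eps=C\Lambda^{-1}$. It gives a thin set $Z$ such that $|W^y|\ls R^{n-c}$ for $y\notin[Z]_{CR^{1-c}}$.

Next put $\mu=R^{1/(4n)}$. For each difference $V=\xi_j-\xi_{j'}$, cover $\R^n$ by $O(\mu^{2n})=O(R^{1/2})$ tame sets of the two types
\begin{equation}\label{eq:types}
\{|V-V_0|\le\mu^{-1}\},\qquad\big\{|V|>\mu,\ \big|V/|V|-\theta_0\big|\le\mu^{-1}\big\},
\end{equation}
where $V_0\in\R^n$ and $\theta_0\in\Sph$ are constant. Call a unit cube $Q$ \emph{exceptional} if $Q^*$ meets $[Z]_{CR^{1-c}}$, the boundary of one of the sets \eqref{eq:types}, or the thin set where some $\xi_j$ is discontinuous.

Do this for every side length. By \eqref{eq:count}, the exceptional cubes $Q'\subset B(z,3R_0)$ with $R_{Q'}\le R_0$ have total measure $O((2^{-cs}+2^{s/2}2^{-s})R_0^n)$. Apply Lemma~\ref{lem:TT}, with $L_Q=0$ for the other cubes. It shows that the exceptional cubes contribute a $C2^{-cs}$-small family.

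\smallskip
\emph{4. Cancellation on the other cubes.} It remains to prove that
\begin{equation}\label{eq:L1}
\|Lb_Q\|_1\ls R^{-c}
\end{equation}
for every nonexceptional unit cube $Q$. The points $x\in W^{c_Q}$ contribute $O(R^{-c})$. For any other $x$, the connected set $\{x\}\times Q^*$ avoids $E_0$ and the boundaries of $E',E_1,\dots,E_N$. Either it misses $E'$, in which case $Lb_Q(x)=0$, or it lies in a single $E_j$.

In the second case put $u(y)=e^{i\Psi(x,y)}$. By \eqref{eq:k}, we may replace $k(x,y)$ by $k(x,c_Q)$ with an error $O(R^{-n-\gamma})$. So \eqref{eq:L1} will follow from
\begin{equation}\label{eq:canc}
\Big|\int b_Qu\Big|\ls R^{-c}.
\end{equation}

On $Q^*$ we have $\nabla_y\Psi(x,\cdot)=\xi_j+O(R^{-1/2})$. If $B(y,1)\subset Q^*$, the transpose of $A_{j'}$ therefore satisfies
\[
A_{j'}^tu(y)=u(y)\,m_{j'}(y)+O(R^{-1/2}),
\]
where, with $V=\xi_j-\xi_{j'}$,
\[
m_{j'}(y)=\frac1{|B(0,1)|}\int_{B(y,1)}\exp\Big(i\int_{[y,y']}V(w)\cdot dw\Big)dy'.
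\]
Clearly $m_j=1$. We claim that each $m_{j'}(y)$ differs from a constant of modulus at most $1$ by $O(\mu^{-1/2})$.

The field $V$ is continuous on $Q^*$, and $Q^*$ lies in one of the sets \eqref{eq:types}. For a set of the first type, replace $V$ by $V_0$. For a set of the second type, write $y'=y+r\theta$. The $r$-derivative of the phase is the tame function $V(y+r\theta)\cdot\theta$. It has modulus at least $\mu^{1/2}$ if $|\theta\cdot\theta_0|\ge2\mu^{-1/2}$, and the remaining directions have measure $O(\mu^{-1/2})$. By (O2) and van der Corput's lemma, $m_{j'}(y)=O(\mu^{-1/2})$. This proves the claim.

Now apply the factors of $(I-A_1^t)\cdots(I-A_N^t)$ to $u$ one at a time, shrinking the neighborhood of $Q$ by $1$ at each step. Up to an error $O(R^{-c})$, each factor multiplies $u$ by a bounded constant. For the $j$th factor, that constant is zero. Hence the result is $O(R^{-c})$ on $Q$, and \eqref{eq:canc} follows from \eqref{eq:b}.

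Undoing the dilation in \eqref{eq:L1} gives $\|Lb_Q\|_1\ls2^{-cs}|Q|$. This completes the proof.
\end{proof}

\subsection{General angular parts}

If $n=1$, Theorem~\ref{thm:key} follows from Lemma~\ref{lem:tame}. Let $n\ge2$, let $c_1\le1$ be an admissible exponent in that lemma, and put $\eps=2^{-c_1s/2}$. Decompose $\Omega$ by Lemma~\ref{lem:reg}, with $M$ to be chosen. The sum $\sum\alpha_\nu u_\nu$ gives a $C\eps$-small family, since $\eps^{-1}2^{-c_1s}=\eps$. The term $\Omega''$ gives a $CM^{-1}$-small family.

Apply Lemma~\ref{lem:unif} to $F=\Omega'/M$, and fix $Q$ and $z\in Q^*$. Suppose that $\ell(Q')\le\ell(Q)$ and that the lemma does not apply to some $y\in Q'^*$. We have $t\tau\ge\eps\ge2^{-s/2}$, so the diameter of $Q'^*$ is much smaller than $t\tau R_Q$. There are two cases.
\begin{itemize}
\item If $|y-z|<\tau R_Q$, then $Q'\subset B(z,2\tau R_Q)$.
\item Otherwise $(z-y)/|z-y|\in\Sigma$, and $Q'$ lies in the cone over $-[\Sigma]_t$ with vertex $z$.
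\end{itemize}
Such cubes inside $B(z,3R_Q)$ have total measure $O((\tau^n+\eta)R_Q^n)$. By Lemma~\ref{lem:TT}, the term $\Omega'$ gives a $CM\eps^{c_2}$-small family, with $c_2=c_2(n,\gamma)>0$. Choosing $M=\eps^{-c_2/2}$ proves Theorem~\ref{thm:key}. \qed

\section{Weak type $(1,1)$ estimates for the maximal operator}\label{sec:max}

We prove Theorem~\ref{thm:max} by the Rademacher--Menshov argument of \cite{KL,Lai,CJ}. The inequality we need is the following \cite[Theorem 10.6]{DTT}. If $\|\sum_{r\le m}\pm\beta_r\|_2\le B$ for all choices of signs, then
\begin{equation}\label{eq:RM}
\Big\|\max_{m'\le m}\Big|\sum_{r\le m'}\beta_r\Big|\Big\|_2\ls B\log(2+m).
\end{equation}
We also use the operator
\[
M_\Omega f(x)=\sup_{r>0}r^{-n}\int_{|x-y|<r}|\Omega(x-y)f(y)|\,dy .
\]
It is of weak type $(1,1)$ with norm $O(\|\Omega\|_{\LL})$, by \cite{CR}.

Keep the decomposition of Section~\ref{sec:main}. The good function and the passage to a finite family $\mathcal Q$ are handled by the assumed $L^p$ bound. Write $b=\sum_{Q\in\mathcal Q}b_Q$. Rounding the truncation radius to a power of two, we obtain outside $X$
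\[
T_*b\le CM_\Omega b+\sum_{s\ge s_0}\sum_Q|E_{Q,s}|+\sum_{s\ge s_0}G_s^*,\qquad G_s^*=\sup_{R>0}\Big|\sum_{R_Q>R}G_{Q,s}\Big| .
\]
The first two terms are controlled by $\|b\|_1\ls S$ and \eqref{eq:final}.

Fix $s$. By the one-third trick, each ball $B(c_Q,2R_Q)$ lies in a cube $I(Q)$ of side $16R_Q$ belonging to one of $3^n$ fixed dyadic grids. It suffices to treat one grid. The selected cubes have total measure $O(2^{ns}S)$. Hence the set $X_s$ of points lying in more than $m=2^{(n+1)s}$ distinct selected cubes has measure $O(2^{-s}S)$.

Let $\beta_r$ be the sum of the $G_{Q,s}$ for which exactly $r$ distinct selected cubes contain $I(Q)$. The selected cubes containing a point form a chain, and the condition $R_Q>R$ picks out its largest members. Outside $X_s$, each sum in the definition of $G_s^*$ is therefore equal to $\sum_{r\le m'}\beta_r$ for some $m'\le m$. By \eqref{eq:final} and \eqref{eq:RM},
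\[
\|G_s^*\|_{L^2(\R^n\setminus X_s)}\ls s\,2^{-\delta s/2}S^{1/2}.
\]
Both this bound and $|X_s|$ are summable in $s$. Chebyshev's inequality completes the proof of Theorem~\ref{thm:max}. \qed

\section{Analytic, rational and power phases}\label{sec:app}

\subsection{Proof of Theorem \ref{thm:an}}

Constants and exponents may now depend on $\mathcal V$ and $\chi$. Normalize $\|\Omega\|_{\LL}=1$. Let $U'\subset U$ be a finite union of compact boxes that contains $\supp\chi$ in its interior. The functions $\Phi\one_{U'}$, $\Phi\in\mathcal V$, form a definable family in $\R_{\mathrm{an},\exp}$, and $\chi(x,y)|x-y|^{-n}$ is a constant multiple of a standard kernel. By Theorem~\ref{thm:max}, it suffices to prove the $L^2$ bound.

Let $r_0$ be a small power of two. Up to an error dominated by an integrable convolution kernel, we may restrict to $|x-y|\le r_0$ and replace $\chi(x,y)$ by $\chi(x,x)$. It therefore suffices to bound the maximal operator with kernel
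\[
e^{i\Phi(x,y)}\Omega(x-y)|x-y|^{-n}\one_{\{|x-y|\le r_0\}}
\]
for $x$ in a dyadic cube $I_0$ of side $r_0$ with $10I_0\times10I_0\subset U'$. For dyadic $I\subset I_0$, put
\[
\Lambda(I)=\ell(I)^2\sup_{10I\times10I}|H_\Phi| .
\]
Let $T_I$ be the part of the operator with $x\in I$ and $\ell(I)/2<|x-y|\le\ell(I)$.

\begin{lemma}\label{lem:single}
If $r_0$ is small enough and $\Lambda(I)\ge1$, then $\|T_I\|_{2\to2}\ls\Lambda(I)^{-c}\|\Omega\|_\infty$.
\end{lemma}

\begin{proof}
\emph{1. Approximation by polynomials.} On a small ball about a point of $U'$, the functions $H_\Phi$ form a finite-dimensional space of analytic functions. The jet of some finite order at the center gives a norm on this space, and so do the jets at nearby points, uniformly. By compactness, there are $m$ and $r_1>0$ such that
\[
\sup_{B(w,r_1)}|\nabla^{m+1}H_\Phi|\ls\sum_{j\le m}|\nabla^jH_\Phi(w)|\qquad(w\in U',\ \Phi\in\mathcal V).
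\]
Rescale $I$ to the unit cube centered at the origin, and write $\Lambda=\Lambda(I)$, which we may assume large. Let $\Pi$ be the Taylor polynomial of degree $m+2$ of the rescaled phase $\Phi$. For small $r_0$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\|H_\Phi-H_\Pi\|_{C^{m+1}}\ls r_0\|H_\Pi\|_\infty,\qquad\|H_\Pi\|_\infty\simeq\Lambda,
\end{equation}
with norms taken on the box $10I\times10I$.

\smallskip
\emph{2. An invariant of the phase.} Put $\mathcal L\Phi=(\nabla_x\xi_\Phi,\curl_y\xi_\Phi)$, where $\curl$ denotes the antisymmetric part of the Jacobian matrix. By \eqref{eq:xi}, $\mathcal L\Phi$ is a linear expression in $H_\Phi$ and $\nabla H_\Phi$ with polynomial coefficients.

If $\mathcal L\Pi=0$, then $\xi_\Pi=\nabla\beta(y)$ for a polynomial $\beta$. The function $(x-y)\cdot\nabla_y(\Pi-\beta)$ is then independent of $x$, and it vanishes at $x=y$, so it is zero. Thus $\Pi(x,y)-\beta(y)$ is constant as $y$ moves along a segment towards $x$. It follows that $H_\Pi=0$.

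By equivalence of norms in finite dimensions and \eqref{eq:taylor}, we have $\max_{j\le m}|\nabla^j\mathcal L\Phi|\gtrsim\Lambda$ at every point of the box, provided that $r_0$ is small. Put $\Lambda_j=\Lambda^{1/2+j/(2m+2)}$. At each point where $|\mathcal L\Phi|\le\Lambda_0$, there is $j<m$ with $|\nabla^j\mathcal L\Phi|\le\Lambda_j$ and $|\nabla^{j+1}\mathcal L\Phi|>\Lambda_{j+1}$. By \eqref{eq:sub},
\begin{equation}\label{eq:Lsub}
|\{|\mathcal L\Phi|\le\Lambda^{1/2}\}|\ls\Lambda^{-1/(2m+2)}.
\end{equation}

\smallskip
\emph{3. The operator bound.} Let $\mathcal C$ be the family of Lemma~\ref{lem:unif} for the rescaled phases and cutoffs, with the same convention as before when $n=1$. First let $\Omega=\one_De^{i\omega}\in\mathcal C$, and put $\Psi=\Phi+\omega(x-y)$.

On the set where $|H_\Psi|>\Lambda^{1/8}$, apply Lemma~\ref{lem:osc} with $R=R_0=1$. Together with \eqref{eq:nbhd}, it gives $\sup_z\int|\Gamma(y,z)|\,dy\ls\Lambda^{-c}$. By Schur's test, this part has norm $O(\Lambda^{-c})$.

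On the complementary set, \eqref{eq:sub} gives $|\nabla H_\Psi|\le\Lambda^{1/4}$ outside a set of measure $O(\Lambda^{-1/8})$. At the remaining points, $|\mathcal L\Phi|=|\mathcal L\Psi|\ls\Lambda^{1/4}$ almost everywhere, by \eqref{eq:inv}. By \eqref{eq:Lsub}, this part of the kernel has Hilbert--Schmidt norm $O(\Lambda^{-c})$.

Thus $\|T_I\|\ls\Lambda^{-c_1}$ for $\Omega\in\mathcal C$, which settles the case $n=1$. For $n\ge2$ and $|\Omega|\le1$, use Lemma~\ref{lem:reg} with $\eps=\Lambda^{-c_1/2}$. Apply Lemma~\ref{lem:unif} and Schur's test to $\Omega'$, and Young's inequality to $\Omega''$. This gives $\|T_I\|\ls\eps+M\eps^{c_2}+M^{-1}$. Take $M=\eps^{-c_2/2}$.
\end{proof}

Let $\mathcal J$ consist of the maximal dyadic cubes $J\subset I_0$ with $\Lambda(J)\le1$. They partition $I_0$. For $\nu\ge0$, let $\mathcal I_\nu$ consist of the cubes with $2^\nu<\Lambda(I)\le2^{\nu+1}$.

If $3I$ meets $3I'$ and $\ell(I')\le\ell(I)/4$, then the parent $\widehat{I'}$ satisfies $10\widehat{I'}\subset10I$. Hence $\Lambda(I')\le\Lambda(\widehat{I'})\le\Lambda(I)/4$. In each of the families $\mathcal J$ and $\mathcal I_\nu$, cubes with intersecting triples therefore have comparable sizes, and the triples have bounded overlap.

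Let $x\in J\in\mathcal J$ and $|x-y|\le\ell(J)$. The function $\Phi(x,y)-\Phi(x,c_J)-\Phi(c_J,y)$ has $x$-gradient $O(1/\ell(J))$ on $3J\times3J$. Hence
\[
\Phi(x,y)=\alpha_J(x)+\beta_J(y)+O(|x-y|/\ell(J))
\]
for real functions $\alpha_J$ and $\beta_J$. The maximal operator is consequently at most a constant times
\[
M_\Omega f+\sum_{J\in\mathcal J}\one_J\,T_\Omega^*(e^{i\beta_J}f\one_{3J})+\sum_{\nu\ge0}\sum_{I\in\mathcal I_\nu}|T_If| .
\]
Here $T_\Omega^*$ is the maximal singular integral with kernel $\Omega(x)|x|^{-n}$. Both $M_\Omega$ and $T_\Omega^*$ are bounded on $L^2$ by the method of rotations \cite{CZ}. Bounded overlap then handles the first two terms.

For $I\in\mathcal I_\nu$, split $\Omega$ at height $2^{c\nu/2}$. Lemma~\ref{lem:single} and Young's inequality give
\[
\|T_I\|_{2\to2}\ls2^{-c\nu/2}+\big\|\Omega\one_{\{|\Omega|>2^{c\nu/2}\}}\big\|_1 .
\]
By bounded overlap, the same bound holds for $f\mapsto\sum_{I\in\mathcal I_\nu}|T_If|$. It is summable in $\nu$ because $\Omega\in\LL$. This proves Theorem~\ref{thm:an}. \qed

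\subsection{Proof of Corollary \ref{cor}}

The phases and cutoffs lie in definable families of $\R_{\mathrm{an},\exp}$. By Theorem~\ref{thm:main}, it suffices to bound the Fourier transform of the kernel at each frequency $\zeta$.

(i) Since $\Omega$ is odd, polar coordinates reduce the problem to a uniform bound for
\[
\int_{r_1<|r|<r_2}e^{i\psi(r)}\,\frac{dr}r,
\]
where $\psi$ is a real rational function of bounded degree. Such a bound is due to Folch-Gabayet and Wright \cite{FW1}. Here is a proof that includes the truncations.

We may assume that $\psi$ is not constant. Discard the $O(1)$ dyadic scales within a large constant factor of $r_1$, $r_2$ or the modulus of a complex zero or pole of $\psi'$. The remaining scales form $O(1)$ intervals. On the complex annulus corresponding to each interval,
\[
\psi'(w)=\alpha w^m(1+e(w)),\qquad |e(w)|\le1/2,
\]
with $m$ an integer. Here $m\ne-1$, because $\oint\psi'\,dw=0$. Put $\lambda_j=|\alpha|2^{j(m+1)}$. Integration along a semicircle gives $\psi(r)-\psi(-r)=O(\lambda_j)$ for $r\simeq2^j$. Together with van der Corput's lemma, this bounds the contribution of that scale by $C\min(\lambda_j,\lambda_j^{-1})$. These bounds have sum $O(1)$.

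(ii) If $\beta\ne1$, apply van der Corput's second derivative test on each ray. The scale $2^j$ contributes $O(2^{-j\beta/2}\|\Omega\|_1)$, and these bounds are summable over $2^{j\beta}\gtrsim1$.

If $\beta=1$, the integral over the ray with direction $\theta$ is $O(1+\log^+|1-\theta\cdot\zeta|^{-1})$. For $n\ge2$ we have $\int|1-\theta\cdot\zeta|^{-1/4}\,d\sigma(\theta)\ls1$, uniformly in $\zeta$. The duality between $\LL$ and $\exp L$ then gives the bound $C\|\Omega\|_{\LL}$. \qed

\end{document}
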